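\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\etal}{\emph{et~al.}}
\newcommand{\tsa}{t_{SA}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oX}{\overline{X}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Wildcard Pattern Matching in $O(n\log\sigma)$ Bits\\ with Constant Time per Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a text of length $n$ over an alphabet of any size $2\le\sigma\le n$ can be indexed in $O(n\log\sigma)$ bits, so that the occurrences of a pattern with $m$ alphabet symbols and $g$ wildcards are counted in $O(m+\sigma^g)$ worst-case time. Each of the $\occ$ occurrences can then be reported with one access to a compressed suffix array. For a constant alphabet and any $\eps>0$, we obtain $O(m+\sigma^g+\occ)$ reporting time with $O(n\log^{\eps}n)$ bits, and $O(m+\sigma^g+\occ\log^{\eps}n)$ time with $O(n)$ bits. This improves all three trade-offs of Lewenstein, Nekrich and Vitter. In our bounds the wildcards cost only an additive $O(\sigma^g)$ over exact matching in the same space.
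\end{abstract}

\section{Introduction}
\label{sec:intro}
A text index stores a string $T$ of length $n$ so that the occurrences of a query pattern can be found without scanning $T$. Suffix trees and suffix arrays do this in $\Theta(n\log n)$ bits. When the alphabet size $\sigma$ is small, that is far more than the $n\log\sigma$ bits of the text. For exact matching the gap has been closed: $O(n\log\sigma)$ bits suffice to count the occurrences of a pattern of length $m$ in $O(m)$ time~\cite{BN14}, and each occurrence is then located by an access to a compressed suffix array~\cite{GV05}.

We study the same question for patterns with wildcards. A query $\tP$ consists of $m$ alphabet symbols and $g$ wildcards, each of which matches an arbitrary symbol. Substituting symbols for the wildcards gives $\sigma^g$ ordinary strings, the \emph{instances} of $\tP$. A separate search for each instance takes $O((m+g)\sigma^g)$ time in total.

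If $g$ is bounded by a parameter $k$ known in advance, the base of the exponential can be lowered at a cost in space. Cole \etal~\cite{CGL04} answer queries in $O(m+2^g\log\log n+\occ)$ time with $O(n\log^kn)$ words. The space was reduced in~\cite{LMRT14}, and more recently to $O(n\log^{k-1}n)$ words by Kociumaka and Radoszewski~\cite{KR25}. Afshani and Nielsen~\cite{AN16} showed that on a pointer machine an exponential dependence on $k$, in time or in space, cannot be avoided in general.

Indexes of nearly linear size for an unbounded number of wildcards visit the instances one by one and try to spend little time on each. Cole \etal~\cite{CGL04} spend $O(\log\log n)$ time per instance with $O(n\log n)$ words, and Bille \etal~\cite{BGVV14} achieve the same with $O(n)$ words. Lewenstein, Nekrich and Vitter~\cite{LNV14} were the first to use $o(n\log n)$ bits. Their main index, for constant $\sigma$, takes $O(n\log^{\eps}n)$ bits and $O(\sqrt{\log\log\log n})$ time per instance. Their $O(n\log\sigma)$-bit index is slower by a factor $\log^\eps n$ in every term. They also reach constant time per instance with $O(n\log n)$ bits if $\sigma\ge\log\log n$. Later Gawrychowski, Lewenstein and Nicholson~\cite{GLN14} stated the bound $O(m+\sigma^g+\occ)$ for all alphabets, as an application of weighted ancestor queries. They note that the space savings of~\cite{BGVV14,LNV14} do not immediately carry over to their solution.

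\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}\hline
Ref. & Space & Query time\\ \hline
\cite{CGL04} & $O(n\log n)$ words & $O(m+\sigma^g\log\log n+\occ)$\\
\cite{BGVV14} & $O(n)$ words & $O(m+\sigma^g\log\log n+\occ)$\\
\cite{GLN14} & $O(n\log n)$ words & $O(m+\sigma^g+\occ)$\\
\cite{LNV14} & $O(n\log\sigma\log^{\eps}n)$ bits & $O(m+\sigma^g\sqrt{\log\log\log n}+\occ)$\\
\cite{LNV14} & $O(n\log\sigma(\log\log n)^2)$ bits & $O((m+\sigma^g+\occ)\log\log n)$\\
\cite{LNV14} & $O(n\log\sigma)$ bits & $O((m+\sigma^g+\occ)\log^{\eps}n)$\\ \hline
New & $O(n\log\sigma\log_\sigma^{\eps}n)$ bits & $O(m+\sigma^g+\occ)$\\
New & $O(n\log\sigma\log\log n)$ bits & $O(m+\sigma^g+\occ\log\log n)$\\
New & $O(n\log\sigma)$ bits & $O(m+\sigma^g+\occ\log_\sigma^{\eps}n)$\\
New & $O(n\log\sigma)$ bits & $O(m+\sigma^g)$, counting\\ \hline
\end{tabular}
\caption{Indexes for patterns with $m$ alphabet symbols and an unbounded number $g$ of wildcards. Here $\eps>0$ is any constant. The new bounds hold for all $2\le\sigma\le n$.}
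\label{tbl:results}
\end{table}

We show that constant time per instance is possible in asymptotically optimal space. Our index occupies $O(n\log\sigma)$ bits and counts the occurrences of $\tP$ in $O(m+\sigma^g)$ time (Theorem~\ref{thm:main}). It is deterministic, and it works for every alphabet and every number of wildcards. Combined with any representation of the suffix array, it also reports the occurrences at the cost of one access each. Table~\ref{tbl:results} shows the resulting trade-offs.

The strongest statement one could hope for in this line is \emph{reporting} in $O(m+\sigma^g+\occ)$ time with $O(n\log\sigma)$ bits. We neither prove nor refute it; to our knowledge it is open even for $g=0$. The factor that remains in our bounds is the access time of the suffix array. It cannot be removed by a better suffix array, because constant access time requires $n\log^{\Omega(1)}n$ bits for binary texts~\cite{KK26a}. That result is not a lower bound for reporting, however. We also make no claim that the term $\sigma^g$ is necessary on a RAM.

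Our approach is to process an instance in constant time with a procedure that may err, but is exact on every string within a small Hamming distance of a substring of $T$. Consider a set of instances of small diameter. If one of them occurs, then all the answers for the set are correct. If none occurs, then every positive answer is wrong. Hence verifying \emph{one} positive answer settles the whole set. We apply this argument twice, first to sets of $(\log\log n)^{O(1)}$ instances on average and then to much larger ones.

Several ingredients are borrowed. Cutting the suffix tree into a sampled top and small subtrees, and processing instances in batches, follows~\cite{LNV14}. Making a filter exact on the neighbors of a set by storing its false positives there is the idea of Chikhi and Rizk~\cite{CR12} for de Bruijn graphs. Belazzougui~\cite{Bel15} indexes texts for one error by locating candidate strings with weak prefix search~\cite{BBPV10} and checking them afterwards. Anchoring long patterns at synchronizing positions and at the ends of periodic regions is a known technique; see~\cite{KK19,KR25}.

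Section~\ref{sec:prelim} collects known tools. Section~\ref{sec:small} gives a constant-time prefix search on small sets, and Section~\ref{sec:close} builds on it the procedure that is exact near the text. In Section~\ref{sec:short} we answer wildcard queries of polylogarithmic length. Section~\ref{sec:long} treats longer patterns and states the final results.

\section{Preliminaries}
\label{sec:prelim}
{\bf Strings.}
We use the word RAM with $\Theta(\log n)$-bit words and assume that $n$ exceeds a suitable constant. Logarithms are binary, and the working memory of a query is not counted as part of the index. The text is $T=T[0..n)$ over $\Sigma=\{0,\ldots,\sigma-1\}$. We regard it as padded on both sides with an extra symbol of value $\sigma$. A nonempty string over $\Sigma$ \emph{occurs} if it is a substring of $T$. The wildcard is written $\phi$, and $\oX$ denotes $X$ with the order of its symbols reversed.

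Every symbol is encoded with $\lambda=\lceil\log(\sigma+1)\rceil$ bits, most significant first. Thus we can speak of bit prefixes of a string $X$, and of the integer $\num(X)$ whose binary representation is the encoding of $X$. The length $|X|$ is measured in symbols. We use the periodicity lemma~\cite{FW65}: a string of length at least $\pi+\pi'$ with periods $\pi$ and $\pi'$ has period $\gcd(\pi,\pi')$. Bit vectors support rank and select in $O(1)$ time and linear space~\cite{Mun96}.

\head{Compressed Suffix Arrays.}
The suffix array $SA$ lists the positions $0,\ldots,n$ in the lexicographic order of their suffixes; the index of a suffix in $SA$ is its \emph{rank}. The \emph{suffix range} of $X$ is the interval of ranks of the suffixes with prefix $X$. We write $\tsa$ for the time needed to read an entry of $SA$.

\begin{lemma}[\cite{BN14,GV05,Rao02,KK26b}]\label{lem:csa}
(a) With $O(n\lambda)$ bits, the suffix range of any string $X$ is found in $O(|X|)$ time.
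(b) With $O(n\lambda)$ bits, given the rank of $T[i..]$ for $i<n$, the symbol $T[i]$ and the rank of $T[i+1..]$ are found in $O(1)$ time.
(c) For any constant $\eps>0$, the suffix array can be stored in $O(n\lambda)$ bits with $\tsa=O(\log_\sigma^\eps n)$, in $O(n\lambda\log\log n)$ bits with $\tsa=O(\log\log n)$, or in $O(n\lambda\log_\sigma^\eps n)$ bits with $\tsa=O(1)$.
\end{lemma}
Part (a) is from~\cite{BN14}. Part (b) and the first two trade-offs are from~\cite{GV05}. The last trade-off is from~\cite{Rao02} for binary texts and from~\cite{KK26b} in general. We keep the structures (a) and (b) for both $T$ and $\overline T$.

\head{Fingerprints and Dictionaries.}
A nonzero integer of absolute value below $2^b$ has fewer than $b$ prime divisors, and the $k$-th prime is $O(k\log k)$. The \emph{fingerprint}~\cite{KR87} of a bit string $Z$ is the pair formed by its length and $\num(Z)\bmod p$. For any family of $n^{O(1)}$ bit strings of length $n^{O(1)}$, some prime $p=n^{O(1)}$ divides no nonzero difference of two values $\num(Z)$. Fingerprints are then distinct within the family.

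A \emph{dictionary} of strings is a perfect hash table~\cite{FKS84} keyed by fingerprints. It takes $O(1)$ words per key and $O(1)$ time per look-up, and a look-up is correct whenever the string belongs to the family. We choose $p$ last, after all keys have been fixed. The family consists of all keys and of the strings named in Sections~\ref{sec:close} and~\ref{sec:long}.

\head{Synchronizing Sets.}
Kempa and Kociumaka showed that positions can be sampled consistently.
\begin{lemma}[\cite{KK19}]\label{lem:sync}
For every integer $1\le\ell\le n/2$ there is a set $A\subseteq[0,n-2\ell]$ of size $O(n/\ell)$ with two properties. If $T[i..i+2\ell)=T[j..j+2\ell)$, then $i\in A$ if and only if $j\in A$. For $0\le i\le n-3\ell+1$, the set $A\cap[i,i+\ell)$ is empty if and only if $T[i..i+3\ell-1)$ has a period at most $\ell/3$.
\end{lemma}
The strings $T[i..i+2\ell)$ with $i\in A$ are called \emph{$\ell$-markers}. Every occurrence of an $\ell$-marker starts in $A$.

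\head{Two Auxiliary Structures.}
The following facts are standard; for the first see~\cite{BHMM09}. Short proofs are given in Appendix~\ref{sec:aux}.
\begin{lemma}\label{lem:narrow}
An array of $N\le n$ integers from $[0,u)$, where $u\le\log^{1/8}n$, can be stored in $O(N\log u)+o(n)$ bits so that the entries in a given interval of indices whose values lie in a given interval are counted in $O(1)$ time and listed in $O(1)$ time each.
\end{lemma}
\begin{lemma}\label{lem:textfp}
With $O(n\lambda)$ bits, the fingerprint of any substring of $T[-16n..17n)$, or of its reversal, is computed in $O(1)$ time.
\end{lemma}

\section{Prefix Queries on Small Sets}
\label{sec:small}
Let $\Lambda=\lceil\log^{12}n\rceil$. Strings and patterns of length at most $\Lambda$ are called \emph{short}. In this section we search for a short string among polylogarithmically many suffixes, with $O(\log\log n)$ bits per suffix and without access to the text. This is a blind search in the spirit of~\cite{BBPV10,GORR09}. Since a short string may occupy many words, the search reads only a sketch of it.

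Let $B=\lceil\log^{1/8}n\rceil$ and $c=97$, so that $B^c>\Lambda$. For $0\le h<c$, the $j$-th \emph{$h$-block} of a string is its substring at positions $[jB^h,(j+1)B^h)$. We consider only blocks within the first $B^c$ positions. The base-$B$ digits of $|X|$ define a partition of a short string $X$: fewer than $B$ $(c-1)$-blocks come first, then fewer than $B$ $(c-2)$-blocks, and so on.

Fix a prime $q=\log^{O(1)}n$. The \emph{sketch} of $X$ consists of $|X|$ and $cB$ fields. If the $j$-th $h$-block $Z$ belongs to the partition of $X$, then field $(h,j\bmod B)$ holds $\num(Z)\bmod q$. The other fields are zero. A sketch has $O(B\log\log n)$ bits. A list of infinite strings is \emph{good} if, for all $h$ and $j$, different $j$-th $h$-blocks of its strings have different residues modulo $q$.

\begin{lemma}\label{lem:small}
For a good sorted list $\cY$ of $f=\log^{O(1)}n$ strings there is a data structure of $O(f\log\log n)$ bits that maps the sketch of any short string $X$ to a nonempty interval of $\cY$ in $O(1)$ time. If $X$ is a prefix of some string of $\cY$, the interval consists of exactly the strings with prefix $X$. Each possible answer can carry $O(\log\log n)$ bits of satellite data. The structure uses a universal table of $o(n)$ bits.
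\end{lemma}
\begin{proof}
We build a binary decision tree. Each internal node either compares $|X|$ with a constant or tests one bit of the sketch.

The tree $\cD(\cY',h,o)$ is defined for an interval $\cY'$ of strings that agree on their first $o$ symbols, where $B^{h+1}$ divides $o$. It serves queries with $o\le|X|<o+B^{h+1}$. If the strings of $\cY'$ agree on the first $o+B^{h+1}$ symbols, it is a leaf with answer $\cY'$. Otherwise let $o'\ge o$ be the start of the first $h$-block on which they do not all agree. The values of this block split $\cY'$ into $k\ge2$ intervals. Two comparisons distinguish the following cases.
\begin{itemize}
\item If $|X|\le o'$, we answer $\cY'$.
\item If $o'<|X|<o'+B^h$, which implies $h>0$, we continue with $\cD(\cY',h-1,o')$.
\item If $|X|\ge o'+B^h$, the block belongs to the partition of $X$, so its residue is in the sketch. The $k$ intervals have distinct residues. A Patricia trie on them, with $k-1$ bit tests, selects one interval $\cY''$, and we continue with $\cD(\cY'',h,o)$.
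\end{itemize}
The whole tree is $\cD(\cY,c-1,0)$. If some string has prefix $X$, then the current interval always contains all such strings. At the leaf its strings agree on $|X|$ symbols, so the answer is correct.

Let $\nu$ be the number of distinct prefixes of length $o+B^{h+1}$ in $\cY'$. We claim that $\cD(\cY',h,o)$ has at most $3(h+1)(\nu-1)$ internal nodes. By induction, the subtree of the second case has at most $3h(k-1)$ of them, and the subtrees of the third case have at most $3(h+1)(\nu-k)$ together. There are $2+(k-1)\le3(k-1)$ further nodes, which proves the claim. So the tree has $O(f)$ nodes. For fixed $h$ the offset $o'$ increases along a path, so a path makes at most $cB$ recursive steps and has length $O(B\log\log n)$.

It remains to evaluate the tree quickly. We cut it into pieces from the top down. If the root of a piece has $z$ leaves below it, the piece consists of the internal nodes of its subtree that have more than $z/B$ leaves. It has fewer than $B$ nodes at each depth, hence $O(B^2\log\log n)$ nodes in all. A node is encoded in $O(\log\log n)$ bits, including pointers local to this data structure. A piece and a sketch therefore occupy $o(\log n)$ bits together, and a universal table tells us where the search leaves the piece. The number of leaves drops by a factor $B$ from one piece to the next, so $O(1)$ pieces are visited. Answers and satellite data are stored in the leaves.
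\end{proof}

\section{Counting Queries for Strings Close to the Text}
\label{sec:close}
Let $t$ be the smallest integer with $\sigma^t\ge\Lambda$. Then $t=O(\log\log n)$ and $\sigma^t\le\Lambda\sigma$. Let $\cN_1$ be the set of short strings over $\Sigma$ that differ from an occurring string of the same length in at most $t$ symbols. Let $\cN_0$ consist of those strings of $\cN_1$ that differ from an occurring string in at most $32$ bits. Both sets are closed under taking nonempty substrings, and
\[
|\cN_0|\le n\Lambda(\Lambda\lambda+1)^{32}=n\log^{O(1)}n,\qquad
|\cN_1|\le n\Lambda(\Lambda\sigma)^t=n\sigma\,2^{O((\log\log n)^2)}.
\]
We put all bit substrings of the strings of $\cN_1$, and of their reversals, into the fingerprint family. Our goal is a constant-time count that is exact on $\cN_0$, and a slower test that is exact on $\cN_1$.

\head{Cores and Margins.}
We cannot afford $\log\log n$ bits for every suffix, so we first sample the suffixes. Let $s=\lceil\log\log n/(8\lambda)\rceil$. Then $(s-1)\lambda<\frac18\log\log n$, and $s\lambda<\frac14\log\log n$ if $s\ge2$.

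Suppose that $s\ge2$; in this section and the next, a marker is an $s$-marker. Let $W$ be a string whose first marker starts at $a$ and whose last marker is $W[e-2s..e)$. We write $W=UXV$, where $|U|=a\bmod s$ and $|V|=(|W|-e)\bmod s$. We call $X$ the \emph{core} of $W$ and $U,V$ its \emph{margins}. A string without markers has no core.

Let $S^+$ be the set of positions $i\in[0,n)$ such that the first marker of $T$ starting at or after $i$ starts at a distance divisible by $s$. Symmetrically, $S^-$ is the set of $j\in(0,n]$ such that the last marker $T[e-2s..e)$ with $e\le j$ has $j-e$ divisible by $s$. Both sets have size $O(n/s)$. A core contains all markers of $W$, so every occurrence $T[i..j)$ of a core has $i\in S^+$ and $j\in S^-$. If $s=1$, we simply put $S^+=[0,n)$ and $S^-=(0,n]$, and every string is its own core.

An occurring string without a core is shorter than $3s-1$ or has a period at most $s/3$. Indeed, all its substrings of length $3s-1$ have such a period by Lemma~\ref{lem:sync}, and the smallest periods of consecutive ones agree by the periodicity lemma. Since $\sigma^{3s}\le\log n$, there are only $\log^{O(1)}n$ short strings of this kind. We store them in a dictionary $E'$ with their suffix ranges.

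Let $\cL^+$ be the sorted list of the suffixes $T[i..]$ with $i\in S^+$. Let $\cL^-$ be the sorted list of the strings $T[j-1]T[j-2]\cdots$ with $j\in S^-$. The lists are represented only by bit vectors over the suffix ranks of $T$ and $\overline T$. We may spend $O(\log\log n)$ bits on each entry, because $(n/s)\log\log n=O(n\lambda)$. The \emph{ranges} of a core $X$ are the interval $I^+$ of $\cL^+$ with prefix $X$ and the interval $I^-$ of $\cL^-$ with prefix $\oX$. Each has one entry per occurrence of $X$.

\begin{lemma}\label{lem:margins}
There is an $O(n\lambda)$-bit data structure that, given the ranges of the core of $W$ and the margins of $W$ packed in a word, counts the occurrences of $W$ in $O(1)$ time and reports them in $O(\tsa)$ time each.
\end{lemma}
\begin{proof}
For every entry $j$ of $\cL^-$ we store $T[j..j+s-1)$, and for every entry $i$ of $\cL^+$ we store the reversal of $T[i-s+1..i)$. Read as integers, these strings form two arrays to which Lemma~\ref{lem:narrow} applies. We proceed as in bidirectional search~\cite{LLT09}. In $I^-$ we count the entries whose first $|V|$ stored symbols are smaller than $V$, and those for which they equal $V$. Call these numbers $k_1$ and $k_2$. The interval $I^+$ lists the same occurrences of $X$, sorted by the text that follows them. So the occurrences of $XV$ are the $k_2$ entries after the first $k_1$ entries of $I^+$. Among them we count or list those whose stored string begins with $\overline U$. A listed entry is converted to a rank $r$ by select, and we report $SA[r]-|U|$.
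\end{proof}

\head{Buckets.}
It remains to find the ranges of a core $X$. Everything under this heading is built twice, for $\cL^+$ and $X$ and for $\cL^-$ and $\oX$. We describe the first copy.

Let $\tau=\lceil(\Lambda\lambda+1)^{33}\log n\rceil$. A bit string of length at most $\Lambda\lambda$ is \emph{frequent} if it is empty or is a bit prefix of more than $\tau$ entries of $\cL^+$. Let $\cF_r$ be the set of bit strings that differ from a frequent string of the same length in at most $r$ bits. It is closed under taking prefixes, and
\[
|\cF_{32}|\le(1+\Lambda\lambda n/\tau)(\Lambda\lambda+1)^{32}=O(n/\log n).
\]
Consider a bit string of length at most $\Lambda\lambda$ that is not frequent, although all its proper prefixes are. The entries that begin with it, if there are any, form a \emph{bucket}. Buckets are disjoint intervals of at most $\tau$ entries, and there are $O(n/\log n)$ of them. \emph{The bucket of} a string is the bucket of its shortest bit prefix that is not frequent, if this prefix and this bucket exist.

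We store $\cF_{16}$ in a dictionary. A second dictionary, the \emph{directory}, contains every bit string $Zb$ of length at most $\Lambda\lambda$ such that $Z\in\cF_{32}$, $b$ is a bit, and $Zb$ is a bit prefix of some entry but is not frequent. It maps $Zb$ to its bucket. Both dictionaries take $O(n)$ bits.

A bucket fails to be good only if $q$ divides one of at most $\tau^2cB^c$ nonzero integers of $B^c\lambda$ bits. This happens for $\log^{O(1)}n$ primes. Hence, if $q$ is drawn from the first $\log^Cn$ primes for a large constant $C$, each bucket is bad with probability at most $1/(\Lambda\log n)$. We fix a prime $q$ for which the bad buckets of both lists contain at most $2n/(\Lambda\log n)$ entries in total. Every good bucket gets the structure of Lemma~\ref{lem:small}, for $O(n\lambda)$ bits in all.

A dictionary $E$ stores both ranges of every occurring short core $X$ that belongs to $\cF_{32}$ or is a prefix of an entry in a bad bucket. It also stores them if $\oX$ satisfies the corresponding condition for $\cL^-$. These are $O(n/\log n)$ strings.

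\head{Tags.}
Let $X$ be a short string such that $X$ and $\oX$ have good buckets. Lemma~\ref{lem:small} returns an interval of $\cL^+$ for $X$ and an interval of $\cL^-$ for $\oX$. Let $i\in S^+$ and $j\in S^-$ be the smallest text positions in these intervals. They depend only on $X$. Put $H(x)=\num(T[0..x))$. We say that $X$ \emph{passes modulo} a prime $Q$ if
\begin{equation}\label{eq:test}
j\equiv i+|X|\quad\text{and}\quad H(j)\equiv H(i)\,2^{\lambda|X|}+\num(X)\pmod Q.
\end{equation}
A string that lacks one of the two good buckets never passes.

If $X$ is an occurring core with two good buckets, then $T[i..j)$ is its leftmost occurrence, and $X$ passes modulo every prime. If $X$ does not occur, it passes modulo at most $\Lambda\lambda$ primes. Indeed, if $j\ne i+|X|$, then $Q$ must divide $j-i-|X|$. Otherwise $Q$ must divide $\num(T[i..j))-\num(X)$. In either case this integer is nonzero and has absolute value below $2^{\Lambda\lambda}$.

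Let $b\in\{0,1\}$. By averaging, one of the first $\lceil\Lambda\lambda|\cN_b|\log n/n\rceil$ odd primes lets at most $n/\log n$ non-occurring strings of $\cN_b$ pass. We call this prime $Q_b$, and we add these strings to $E$ with the answer ``does not occur''. Thus $E$ still takes $O(n)$ bits, and
\begin{equation}\label{eq:exact}
\text{a string of $\cN_b\setminus E$ that passes modulo $Q_b$ occurs.}
\end{equation}
Note that $\log Q_0=O(\log\log n)$ and $\log Q_1=O(\lambda+(\log\log n)^2)$.

The \emph{$Q$-tag} of a position $x$ is the pair $(x\bmod Q,\,H(x)\bmod Q)$. With every possible answer of Lemma~\ref{lem:small} we store the index, within the bucket, of the entry with the smallest position, and the $Q_0$-tag of this position. We also store the powers $2^y$, $y\le\Lambda\lambda$, modulo $p$, $q$, $Q_0$ and $Q_1$. Then~\eqref{eq:test} is checked modulo $Q_0$ in $O(1)$ time, given $\num(X)\bmod Q_0$.

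The $Q_1$-tags are kept only for position $n$ and for the multiples of $\lceil(\log\log n)^2\rceil$, which takes $O(n\lambda)$ bits. They are stored once in the order of the suffix ranks of $T$ and once in that of $\overline T$, with bit vectors that mark those ranks. To obtain the tag of $i$, we convert its entry to a rank and apply Lemma~\ref{lem:csa}(b) until a marked rank is reached. Then we work back to $i$ through the symbols that we read, using $H(x+1)=2^\lambda H(x)+T[x]$ and the fact that $Q_1$ is odd. The tag of $j$ is obtained in the same way by walking to the left. So~\eqref{eq:test} is checked modulo $Q_1$ in $O((\log\log n)^2)$ time, given $\num(X)\bmod Q_1$.

\head{Queries.}
A \emph{hint} for $X$ is either the true statement that $X\in\cF_{32}$, or the fingerprint of a bit prefix $Zb$ of $X$ such that $Z\in\cF_{32}$ and $Zb$ is not frequent. Hints for $\oX$ are defined with respect to $\cL^-$. A short string $W$ is given to us by a \emph{descriptor}. If $W$ has no core, this is its fingerprint. Otherwise the descriptor consists of the packed margins, the fingerprint of the core $X$, the residue $\num(X)\bmod Q_0$, and the sketch and a hint for each of $X$ and $\oX$. We compute an \emph{estimate} of the number of occurrences of $W$ as follows.
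\begin{enumerate}
\item If $W$ has no core, look it up in $E'$ and return the size of its suffix range, or $0$ if it is absent.
\item If $X\in E$, return $0$ if $X$ is stored as non-occurring, and otherwise go to step~5 with the stored ranges.
\item Return $0$ if one of the two hints states membership in $\cF_{32}$, is absent from its directory, or leads to a bad bucket.
\item Compute an interval in each of the two buckets by Lemma~\ref{lem:small}. Return $0$ if their sizes differ or if $X$ does not pass modulo $Q_0$.
\item Return the count given by Lemma~\ref{lem:margins}.
\end{enumerate}
The \emph{second test} is applied only to a string with a positive estimate. It accepts if step~1 or step~2 found the answer in a dictionary, or if $X$ passes modulo $Q_1$.

\begin{lemma}\label{lem:estimate}
The structures of this section take $O(n\lambda)$ bits. An estimate takes $O(1)$ time, and the second test takes $O((\log\log n)^2)$ time given $\num(X)\bmod Q_1$. For $W\in\cN_1$ the following holds.
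\begin{itemize}
\item[(a)] If $W\in\cN_0$, the estimate is the number of occurrences of $W$, and they can be reported in $O(\tsa)$ time each.
\item[(b)] If the estimate is positive, the second test accepts if and only if $W$ occurs.
\end{itemize}
\end{lemma}
\begin{proof}
The space was bounded above. The time bounds hold even if a look-up errs, since every stored answer is a valid range or bucket, and the two intervals that reach step~5 have equal size. For $W\in\cN_1$ no look-up errs. If $W$ has no core, both claims are then immediate.

Suppose that the core $X$ occurs. If $X\in E$, we use its correct ranges. Otherwise neither $X$ nor $\oX$ lies in its set $\cF_{32}$, and both have good buckets. The hints lead to these buckets, Lemma~\ref{lem:small} returns the correct ranges, and $X$ passes modulo both primes. In either case the estimate is exact and the second test would accept. This gives (a) and (b).

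Suppose that $X$ does not occur, so neither does $W$. If the estimate is $0$, both claims hold. A positive estimate implies that $X\notin E$, that step~3 found the buckets of $X$ and $\oX$, and that $X$ passes modulo $Q_0$. By~\eqref{eq:exact} we have $X\notin\cN_0$, hence $W\notin\cN_0$, and (a) is vacuous. Since $X\in\cN_1\setminus E$, \eqref{eq:exact} also shows that $X$ does not pass modulo $Q_1$. So the second test rejects.
\end{proof}

\section{Wildcard Pattern Queries for Short Patterns}
\label{sec:short}
We now apply Lemma~\ref{lem:estimate} to all instances of a short pattern. We group the instances into cells of constant diameter. The members of a cell share one computation of hints and one second test.

\head{Data Structure.}
Besides the structures of Section~\ref{sec:close}, we store the following partitions.
\begin{lemma}\label{lem:cells}
For $1\le k\le t$, the set $\Sigma^k$ can be partitioned into $O(\sigma^k/(\log\log n)^4+\log^{1/4}n)$ \emph{cells}, such that each cell has a \emph{center} from which every member differs in at most $16$ bits.
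\end{lemma}
\begin{proof}
If $\sigma^k\le\log^{1/4}n$, take singletons. Otherwise choose as centers a maximal subset of $\Sigma^k$ whose elements differ pairwise in more than $16$ bits, and assign every string to a nearest center. Let $\mu=\lfloor\log\sigma\rfloor$, so that $k\mu\ge\frac12\log\sigma^k\ge\frac18\log\log n$. Take a center and any four of the $k\mu$ bits that are among the $\mu$ lowest bits of their symbols. Reduce the affected symbols modulo $2^\mu$, which changes at most four bits, and then flip the four chosen bits. This yields $\binom{k\mu}{4}$ different strings of $\Sigma^k$ within $8$ bits of the center. No string is within $8$ bits of two centers, so there are at most $\sigma^k/\binom{k\mu}{4}$ centers.
\end{proof}
For each cell we store its center, and for each member its index in $\Sigma^k$ and the bits in which it differs from the center. This takes $O(\sigma\lambda)$ bits if $t=1$. If $t\ge2$, then $\sigma<\Lambda$ and it takes $\log^{O(1)}n$ bits. We also keep a table with the suffix ranges of all strings of at most $\frac12\log n$ bits.

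\head{Queries with at Most $t$ Wildcards.}
Let $\tP=P_0\phi P_1\cdots\phi P_k$ have length $M\le\Lambda$, where $1\le k\le t$ and the $P_i$ may be empty. We identify its instances with $\Sigma^k$. We show how to answer the query in $O(M+\sigma^k+\sqrt{\log n})$ time.

\emph{Preprocessing.} Let $W_0$ be the instance in which all wildcards are $0$. In $O(M)$ time we compute the residues of all prefixes of $W_0$ and $\overline{W_0}$ modulo $p$, $q$, $Q_0$ and $Q_1$. The residue of any bit substring of $W_0$ or $\overline{W_0}$ is then available in $O(1)$ time. Changing one symbol changes such a residue by a term that is computed in $O(1)$ time, so for an arbitrary instance we need $O(k)$ time.

Call $(\alpha,\beta)$ an \emph{alignment} if $0\le\alpha,\beta<s$ and $\alpha+\beta<M$. For every alignment we compute the sketches of $W_0[\alpha..M-\beta)$ and of its reversal. This takes $O(s^2B)=O(\sqrt{\log n})$ time. Changing one symbol affects one field of a sketch, which is updated in $O(1)$ time.

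\emph{Margin lengths.} If $s\ge2$, we find the first marker of every instance. A scan with table look-ups finds the first marker inside each $P_i$, and packs the first and last $2s-1$ symbols of $P_i$ (all of them, if there are fewer). We then generate the instances from left to right in depth-first order. We maintain the last $2s-1$ symbols and the first marker, if any, of the current prefix. When we append a symbol $a$ and a piece $P_i$, each new marker either covers $a$ or lies inside $P_i$. The first marker that covers $a$ depends on at most $4s-1$ symbols, that is, on fewer than $\log\log n$ bits, and is found in a table. So each step takes $O(1)$ time. Last markers are found symmetrically. In $O(M+\sigma^k)$ time we obtain an array that gives, for every instance, its alignment $(|U|,|V|)$ or the information that it has no core.

\emph{Descriptors.} Let $C$ be the instance at the center of a cell. We compute its fingerprint. For each alignment $(\alpha,\beta)$ we treat $Z=C[\alpha..M-\beta)$ as if it were the core, and compute the margins, the residues and the two sketches in $O(k+s)$ time. By binary search we find the length $d$ of the longest bit prefix of $Z$ in $\cF_{16}$. Unless this prefix is all of $Z$, we compute the fingerprint of the first $d+1$ bits. The same is done for $\overline Z$. The binary search makes $O(\log\log n)$ look-ups of cost $O(k)$ each. The total for the cell is $O(s^2k\log\log n)=O((\log\log n)^4)$.

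Now let $W$ be a member of the cell. If it has no core, we obtain its fingerprint from that of $C$ in $O(1)$ time. Otherwise let $(\alpha,\beta)$ be its alignment. Its core $X$ differs from the corresponding $Z$ in at most $16$ bits. If $Z\in\cF_{16}$, then $X\in\cF_{32}$, and this statement is a hint. If not, the first $d$ bits of $X$ form a string of $\cF_{32}$. The first $d+1$ bits of $X$ are not frequent, since otherwise the first $d+1$ bits of $Z$ would be in $\cF_{16}$. So their fingerprint is a hint. The same holds for $\oX$. Thus the whole descriptor of $W$ results from the data of the center by at most $16$ constant-time updates.

\emph{Verification.} We compute the estimates of all instances and correct them in two rounds.
\begin{enumerate}
\item In each cell that has a positive estimate, apply the second test to one member with a positive estimate. If it rejects, set all estimates of the cell to $0$.
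\item If a positive estimate remains anywhere, search for one such instance by Lemma~\ref{lem:csa}(a). If it does not occur, set all estimates to $0$.
\end{enumerate}

We claim that every estimate is now exact. If no instance occurs, the second round ensures this. Suppose that some instance occurs. Since $k\le t$, all instances belong to $\cN_1$. Hence all look-ups were correct, the descriptors are valid, and Lemma~\ref{lem:estimate} applies. If a cell has an occurring member, then all its members differ from that one in at most $32$ bits and so belong to $\cN_0$. Their estimates are exact, and the second test accepts. If a cell has no occurring member, then either its estimates are already $0$ or the second test rejects. So all estimates are exact after the first round, and the second round changes nothing.

We return the sum of the estimates. Different instances have different occurrences, and Lemma~\ref{lem:estimate}(a) reports them. The work is $O(1)$ per instance, $O((\log\log n)^4)$ per cell, and $O(M+\sqrt{\log n})$ otherwise. By Lemma~\ref{lem:cells} it totals $O(M+\sigma^k+\sqrt{\log n})$.

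\head{Queries with Any Number of Wildcards.}
Let $\tP$ be a short pattern with $g\ge1$ wildcards. If $g>t$, we substitute symbols for $g-t$ of them in all possible ways. Each of the resulting $\sigma^{g-t}$ queries takes $O(\sigma^t)$ time, because $\sigma^t\ge\Lambda$. If $g\le t$ and $m+\sigma^g\ge\sqrt{\log n}$, the procedure above takes $O(m+\sigma^g)$ time. In the remaining case $m+\sigma^g<\sqrt{\log n}$, so an instance has $O(\sqrt{\log n}\log\log n)$ bits. We generate the instances in packed form in $O(m+\sigma^g)$ time and read their suffix ranges from the table. We have proved the following.

\begin{lemma}\label{lem:short}
There is an $O(n\lambda)$-bit data structure that counts the occurrences of a pattern of length at most $\Lambda$ with $g\ge1$ wildcards in $O(m+\sigma^g)$ time, and reports them in $O(\tsa)$ additional time each.
\end{lemma}

\section{Wildcard Pattern Queries for Long Patterns}
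\label{sec:long}
A long pattern can be anchored at a very sparse set of text positions, so we can afford an exact data structure. We build one for every power of two $\Delta$ with $\Lambda<\Delta^4<16n$. A pattern of length $M$, where $\Lambda<M\le n$, is handled by the smallest $\Delta$ with $M\le\Delta^4$. Let $\ell=\Delta^3$.

We add to the fingerprint family all strings $YaY'$ and their reversals, where $Y$ and $Y'$ are substrings of $T[-16n..17n)$ and $a$ is a symbol or empty. Every string whose fingerprint is used in this section has that form, so no comparison errs.

\head{Data Structure.}
A \emph{run} is a substring $T[x..y)$ of length at least $3\ell-1$ whose smallest period is at most $\ell/3$ and which cannot be extended with this period in either direction. By the periodicity lemma, two runs overlap in fewer than $2\ell/3$ positions, so there are $O(n/\ell)$ runs. The \emph{anchors} are the starting positions of the $\ell$-markers and the two ends $x,y$ of every run. Their number is $N=O(n/\Delta^3)$. We keep the $\ell$-markers in a dictionary.

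Let $\cT^+$ be the compacted trie of the strings $T[x..x+\Delta^4)$ over all anchors $x$. Let $\cT^-$ be the compacted trie of the reversals of $T[x-\Delta^4..x)$. Every anchor is attached to one leaf of each trie. For a node $u$, let $A(u)$ be the set of anchors below it. Each node stores its string depth and one anchor of $A(u)$. The \emph{locus} of a string $X$ is the highest node whose path label has prefix $X$.

\begin{lemma}\label{lem:locus}
With $O(N\Delta^2)$ words we can support the following operation in either trie in $O(1)$ time. Let $X=YaY'$, where the locus of $Y$ is given, $a$ is a symbol or empty, and $Y'$ is a substring of the text whose prefix fingerprints are available in $O(1)$ time. Find the locus of $X$ or determine that it has none. (For $\cT^-$, the text is $\overline T$.)
\end{lemma}
\begin{proof}
We use the two-look-up scheme of~\cite{ABR01}. A dictionary maps a nonempty prefix of a trie string to its locus if the prefix ends within the first $\Delta^2$ symbols of an edge, or if its length is divisible by $\Delta^2$. There are $O(N\Delta^2)$ such prefixes. The anchor at the locus of $Y$ gives an occurrence of $Y$, so by Lemma~\ref{lem:textfp} the fingerprint of any prefix of $X$ takes $O(1)$ time.

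The empty string has the root as its locus. Otherwise we look up $X$. If it is absent, we look up its longest prefix $X'$ of length divisible by $\Delta^2$. If $X$ has a locus but is absent, then it ends more than $\Delta^2$ symbols below the top of its edge, so $X'$ has the same locus. We accept the node found for $X'$ if its string depth is at least $|X|$ and the $|X|$ symbols read from its anchor have the fingerprint of $X$.
\end{proof}

\begin{lemma}\label{lem:pairs}
With $O(N\Delta^2\log^2n)$ words, given nodes $u\in\cT^-$ and $v\in\cT^+$, we can count the anchors in $A(u)\cap A(v)$ in $O(1)$ time and list them in $O(1)$ time each.
\end{lemma}
\begin{proof}
Decompose each trie into heavy paths~\cite{HT84}; a root-to-leaf path meets $O(\log n)$ of them. Number the nodes of each heavy path from the top, writing the numbers with five digits in base $\Delta$. If the root-to-leaf path of an anchor meets a heavy path $h$, its \emph{exit} from $h$ is the number of the last common node.

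We define two kinds of \emph{canonical sets} for $h$. The first consists of the anchors with a given exit. The second is specified by a string $z$ of at most four digits and a digit $b$. It consists of the anchors whose exit begins with $z$ followed by a digit larger than $b$. If $u$ is node number $y$ of $h$, then $A(u)$ is the set of anchors with exit at least $y$. This is a disjoint union of six canonical sets: one for the exit $y$, and one for each digit in which a larger exit can first differ from $y$.

An anchor belongs to $O(\Delta\log n)$ canonical sets of each trie. For every pair of canonical sets, one from each trie, with a nonempty intersection, we store the intersection and its size in a perfect hash table. The total size is $O(N\Delta^2\log^2n)$, and a query inspects $36$ pairs.
\end{proof}

The structure for $\Delta$ takes $O(n\log^3n/\Delta)$ bits. Since $\Delta>\log^3n$ ranges over powers of two, all these structures together take $O(n)$ bits.

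\head{Queries.}
We first arrange that the pattern contains a wildcard-free substring $Z$ of length $3\ell-1$. Since $M>\Delta\ell/16$, the pattern has at least $\Delta/49$ disjoint windows of that length. Choose one with the fewest wildcards, say $g'$. If $g'\ge1$, then $g\ge g'\Delta/49$, so $g'\le g/2$ and $M=O(g^4)$. In that case we substitute symbols for these $g'$ wildcards in all possible ways. If each resulting query takes $O(M+\sigma^{g-g'})$ time, the total is $O(g^4\sigma^{g/2}+\sigma^g)=O(\sigma^g)$. So it suffices to answer, in $O(M+\sigma^g)$ time, a query that contains such a $Z$.

Using Lemma~\ref{lem:csa}(a), we check that every nonempty maximal wildcard-free piece of $\tP$ occurs; otherwise the answer is empty. We compute the prefix fingerprints of the pieces and of their reversals, and the smallest period $\pi$ of $Z$. All this takes $O(M)$ time.

An \emph{anchored search} receives an offset $o$ and a set of allowed symbols for each wildcard. It finds the occurrences $T[i..i+M)$ of allowed instances for which $i+o$ is an anchor. We read $\tP[o..M)$ from left to right, one wildcard and one piece at a time. By Lemma~\ref{lem:locus} we maintain the loci in $\cT^+$ of all allowed instances of the part read so far. In the same way we read $\tP[0..o)$ from right to left in $\cT^-$. Finally we apply Lemma~\ref{lem:pairs} to every pair of loci, one from each side. Each anchor $x$ found gives the occurrence at $x-o$, and no occurrence is found twice. Suppose that $j$ wildcards are \emph{prescribed} a single symbol, and that on each side they are read before the other wildcards. Then the lists have at most one element until the prescribed wildcards are exhausted, and they grow by a factor of at most $\sigma$ per step afterwards. So the search takes $O(g+\sigma^{g-j})$ time.

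If $\pi>\ell/3$, then $Z$ contains an $\ell$-marker by Lemma~\ref{lem:sync}, because $Z$ occurs. We find one in $O(\ell)$ time with the dictionary of markers. Its offset $o$ in $\tP$ is aligned with an anchor in every occurrence of $\tP$. One anchored search, with all symbols allowed, answers the query.

Now let $\pi\le\ell/3$. Let $W^*$ be the string of length $M$ and period $\pi$ that agrees with $\tP$ on $Z$. If $W^*$ is an instance, we find its suffix range by Lemma~\ref{lem:csa}(a). To classify the other instances, we scan the positions to the right of $Z$ from left to right, and then the positions to the left of $Z$ from right to left. An instance belongs to class $e$ if $e$ is the first scanned position at which it differs from $W^*$. Let $e_0$ be the first scanned position, if there is one, at which $\tP$ has an alphabet symbol different from that of $W^*$. Then $e$ is either $e_0$ or a wildcard position scanned before $e_0$.

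In class $e$, the wildcards scanned before $e$ are prescribed by $W^*$. A wildcard at $e$ takes every symbol except $W^*[e]$, and the others are unrestricted. In any occurrence of an instance of this class, the run that contains $Z$ stops next to position $e$. So the offset $o=e$, if $e$ is to the right of $Z$, or $o=e+1$, if it is to the left, is aligned with an anchor. On each side of $o$ the prescribed wildcards are read first, and one anchored search handles the class. Different classes have different numbers $j$ of prescribed wildcards. Hence all searches together take $\sum_{j=0}^gO(g+\sigma^{g-j})=O(\sigma^g)$ time.

\head{The Complete Index.}
A pattern longer than $n$ has no occurrences, and a pattern without wildcards is handled by Lemma~\ref{lem:csa}(a). The other patterns are covered by Lemma~\ref{lem:short} and by the procedure above. Since $M=m+g=O(m+\sigma^g)$ and $\lambda=O(\log\sigma)$, we obtain our main result.

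\begin{theorem}\label{thm:main}
For every text of length $n$ over an alphabet of size $2\le\sigma\le n$, there is a deterministic $O(n\log\sigma)$-bit data structure that counts the occurrences of any pattern with $m$ alphabet symbols and $g$ wildcards in $O(m+\sigma^g)$ worst-case time. Given access to the suffix array in time $\tsa$, it reports all $\occ$ occurrences in $O(m+\sigma^g+\occ\cdot\tsa)$ time.
\end{theorem}

The space is asymptotically optimal, because the answers to counting queries determine the text. All primes can be found by exhaustive search, so the index can be built in polynomial time; we have not tried to optimize the construction. The trade-offs of Lemma~\ref{lem:csa}(c) give the remaining rows of Table~\ref{tbl:results}.

\begin{corollary}
For any constant $\eps>0$, there is an index of $O(n\log\sigma\log_\sigma^\eps n)$ bits that reports all occurrences of a wildcard pattern in $O(m+\sigma^g+\occ)$ time.
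\end{corollary}

\begin{corollary}
The occurrences of a wildcard pattern can be reported in $O(m+\sigma^g+\occ\log_\sigma^\eps n)$ time with $O(n\log\sigma)$ bits, for any constant $\eps>0$, or in $O(m+\sigma^g+\occ\log\log n)$ time with $O(n\log\sigma\log\log n)$ bits.
\end{corollary}

\begin{thebibliography}{99}\small
\bibitem{AN16} P.~Afshani and J.~S. Nielsen. Data structure lower bounds for document indexing problems. In \emph{Proc. ICALP}, 2016. arXiv:1604.06264.
\bibitem{ABR01} S.~Alstrup, G.~S. Brodal, and T.~Rauhe. Optimal static range reporting in one dimension. In \emph{Proc. STOC}, 2001.
\bibitem{Bel15} D.~Belazzougui. Improved space-time tradeoffs for approximate full-text indexing with one edit error. \emph{Algorithmica}, 72, 2015. arXiv:1103.2167.
\bibitem{BBPV10} D.~Belazzougui, P.~Boldi, R.~Pagh, and S.~Vigna. Fast prefix search in little space, with applications. In \emph{Proc. ESA}, 2010.
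\bibitem{BN14} D.~Belazzougui and G.~Navarro. Alphabet-independent compressed text indexing. \emph{ACM Trans. Algorithms}, 10(4), 2014.
\bibitem{BGVV14} P.~Bille, I.~L. G{\o}rtz, H.~W. Vildh{\o}j, and S.~Vind. String indexing for patterns with wildcards. \emph{Theory Comput. Syst.}, 55, 2014. arXiv:1110.5236.
\bibitem{BHMM09} P.~Bose, M.~He, A.~Maheshwari, and P.~Morin. Succinct orthogonal range search structures on a grid with applications to text indexing. In \emph{Proc. WADS}, 2009.
\bibitem{CR12} R.~Chikhi and G.~Rizk. Space-efficient and exact de Bruijn graph representation based on a Bloom filter. In \emph{Proc. WABI}, 2012.
\bibitem{CGL04} R.~Cole, L.-A. Gottlieb, and M.~Lewenstein. Dictionary matching and indexing with errors and don't cares. In \emph{Proc. STOC}, 2004.
\bibitem{FW65} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.}, 16, 1965.
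\bibitem{FKS84} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 31(3), 1984.
\bibitem{GLN14} P.~Gawrychowski, M.~Lewenstein, and P.~K. Nicholson. Weighted ancestors in suffix trees. In \emph{Proc. ESA}, 2014. arXiv:1406.7716.
\bibitem{GORR09} R.~Grossi, A.~Orlandi, R.~Raman, and S.~S. Rao. More haste, less waste: Lowering the redundancy in fully indexable dictionaries. In \emph{Proc. STACS}, 2009.
\bibitem{GV05} R.~Grossi and J.~S. Vitter. Compressed suffix arrays and suffix trees with applications to text indexing and string matching. \emph{SIAM J. Comput.}, 35(2), 2005.
\bibitem{HT84} D.~Harel and R.~E. Tarjan. Fast algorithms for finding nearest common ancestors. \emph{SIAM J. Comput.}, 13(2), 1984.
\bibitem{KR87} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Dev.}, 31(2), 1987.
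\bibitem{KK19} D.~Kempa and T.~Kociumaka. String synchronizing sets: Sublinear-time BWT construction and optimal LCE data structure. In \emph{Proc. STOC}, 2019.
\bibitem{KK26a} D.~Kempa and T.~Kociumaka. Cell-probe lower bounds and complexity-preserving reductions for suffix array queries. arXiv:2608.19172, 2026.
\bibitem{KK26b} D.~Kempa and T.~Kociumaka. Constant-time inverse suffix array queries in compact space and sublinear-time construction of suffix array indexes. arXiv:2608.19123, 2026.
\bibitem{KR25} T.~Kociumaka and J.~Radoszewski. Space-efficient $k$-mismatch text indexes. arXiv:2510.26264, 2025.
\bibitem{LLT09} T.~W. Lam, R.~Li, A.~Tam, S.~Wong, E.~Wu, and S.~M. Yiu. High throughput short read alignment via bi-directional BWT. In \emph{Proc. BIBM}, 2009.
\bibitem{LMRT14} M.~Lewenstein, J.~I. Munro, V.~Raman, and S.~V. Thankachan. Less space: Indexing for queries with wildcards. \emph{Theor. Comput. Sci.}, 557, 2014.
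\bibitem{LNV14} M.~Lewenstein, Y.~Nekrich, and J.~S. Vitter. Space-efficient string indexing for wildcard pattern matching. In \emph{Proc. STACS}, 2014. arXiv:1401.0625.
\bibitem{Mun96} J.~I. Munro. Tables. In \emph{Proc. FSTTCS}, 1996.
\bibitem{Rao02} S.~S. Rao. Time-space trade-offs for compressed suffix arrays. \emph{Inf. Process. Lett.}, 82(6), 2002.
\end{thebibliography}

\appendix
\section{Auxiliary Data Structures}
\label{sec:aux}
{\bf Proof of Lemma~\ref{lem:narrow}.}
Store the array in packed form and cut it into chunks of $\lceil\sqrt{\log n}\rceil$ entries. A chunk has $o(\log n)$ bits, so a universal table counts and lists the matching entries in any part of it.

For each of the at most $u^2$ intervals of values, store the number of matching entries before every chunk boundary. This number is stored in full at every $\lceil\log n\rceil$-th boundary, and relative to the last full value at the others. Store also a bit vector with rank and select that marks the chunks containing a matching entry. These structures take $O(u^2n\log\log n/\sqrt{\log n})=o(n)$ bits. A count combines two prefix counts with two partial chunks. A listing visits the two end chunks and the marked chunks between them. \hfill$\Box$

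\head{Proof of Lemma~\ref{lem:textfp}.}
Store the padded text in packed form, together with the residue modulo $p$ of each prefix whose length is a multiple of $\lceil\log n/\lambda\rceil$. Any other prefix extends a stored one by $O(\log n)$ bits, so its residue takes $O(1)$ time. The residue of a substring follows from those of two prefixes and from a power $2^y\bmod p$ with $y=O(n\lambda)$. Such a power is the product of two entries from tables of size $O(\sqrt{n\lambda})$. The reversed text is treated in the same way. \hfill$\Box$

\end{document}
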